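\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dbl}{\rightrightarrows}
\DeclareMathOperator{\rred}{Red}
\DeclareMathOperator{\ured}{uRed}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Dbl}{Dbl}

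\begin{document}

\title[Red Size \& Affine Subquivers]{Red Size and Affine Subquivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The red size of a quiver is the largest number of red vertices that can be produced from its framed quiver by mutating only at green vertices.
E.~Bucher and J.~Machacek conjectured that a connected quiver on $n$ vertices with no reddening sequence has red size $n-1$, and that any vertex can be the one left green.
In 2024, T.~J.~Ervin showed that $n-1$ red vertices can be reached if mutation at red vertices is also allowed.
We prove the conjecture in its strongest form.
More generally, we show that every nonempty set of vertices of a connected quiver is exactly the set of green vertices after some green sequence.
Consequently, the red size of any quiver is $n-g$, where $g$ counts the connected components with no maximal green sequence.
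\end{abstract}

\maketitle

\section{Introduction} \label{sec-introduction}

A green sequence for a quiver $Q$ is a sequence of mutations of its framed quiver, each performed at a green vertex.
Following Keller \cite{Keller}, it is called maximal if it turns every vertex red.
An arbitrary mutation sequence with that effect is a reddening sequence.
Many quivers have neither, and two statistics record how badly they fail.
The red size $\rred(Q)$ of Ahmad and Li \cite{AL} is the largest number of red vertices after a green sequence.
The unrestricted red size $\ured(Q)$ of Bucher and Machacek \cite{BM} is the largest number after any mutation sequence.
Sequences attaining these maxima are called general maximal green sequences and general reddening sequences, respectively.

Bucher and Machacek predicted that a connected quiver never fails by more than one vertex.

\begin{Conj}[{\cite[Conjecture 3.3]{BM}}] \label{conj-bm}
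Let $Q$ be a connected quiver on $n$ vertices with no reddening sequence. Then:
\begin{enumerate}
\item $\rred(Q)=n-1$;
\item $\rred(Q)=n-1$, and each vertex is the only green vertex after some general maximal green sequence;
\item $\ured(Q)=n-1$;
\item $\ured(Q)=n-1$, and each vertex is the only green vertex after some general reddening sequence.
\end{enumerate}
\end{Conj}

Part (2) implies the other three.
Bucher and Machacek proved it for mutation-finite quivers, and they proved part (1) for $n\le 4$.
Ervin \cite{Ervin} proved part (3), the weakest, in general.
He mutates a mutation-infinite quiver to a fork, which is possible by a theorem of Warkentin \cite{Warkentin}, and then follows the colors along explicit mutations of the fork.
Both stages may use red mutations.
Colors in forks have since been studied further by Burcroff and Neville \cite{BN}, but to our knowledge the other parts of the conjecture have remained open.

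We prove all four parts.
In fact, we determine every pattern of colors that a green sequence can produce.

\begin{Thm} \label{thm-intro}
Let $Q$ be a connected quiver and let $S$ be any nonempty set of its vertices.
Then there is a green sequence after which the vertices in $S$ are green and all other vertices are red.
\end{Thm}

\begin{Cor} \label{cor-intro}
Conjecture \ref{conj-bm} holds.
Moreover, any quiver $Q$ on $n$ vertices has $\rred(Q)=n-g$, where $g$ is the number of connected components of $Q$ with no maximal green sequence.
\end{Cor}

The formula also covers the quivers that have a reddening sequence but no maximal green sequence, about which the conjecture is silent.

The difficulty is that green sequences reach only part of the exchange graph, and that the red size is not a mutation-invariant \cite{Muller}.
We therefore cannot begin by passing to a convenient member of the mutation class.
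Instead, we maintain a connected, mutation-infinite set of green vertices and shrink it one vertex at a time, until what is left is a pair joined by at least three arrows.
Alternating mutations at such pairs then turn the other vertices red permanently.
Each shrinking step takes place inside a subquiver that has two vertices or is of affine type.
That a suitable step always exists comes from Proposition \ref{prop-inert}, which detects mutation-finiteness using only mutations in one maximal affine subquiver.
Its proof relies on the classification of Felikson, Shapiro, and Tumarkin \cite{FeShTu}.

Section \ref{sec-prelim} collects definitions and the results that we quote.
Section \ref{sec-multiple} studies how a vertex can be attached to a multiple arrow, and Section \ref{sec-affine} uses this to prove two results on affine subquivers.
We construct the green sequences in Section \ref{sec-green}.

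\section{Preliminaries} \label{sec-prelim}

\subsection{Quivers \& Mutation}

Quivers are finite and have no loops or $2$-cycles.
The vertex set of $Q$ is $Q_0$.
We write $Q|_A$ for the full subquiver on a set $A$, and $Q\setminus A$ for the one on its complement.
In whichever quiver is being discussed, $q_{ij}=-q_{ji}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$.
A vertex is \textit{adjacent} to a set if it is joined by an arrow to some element of that set.
We put $[t]_+=\max(t,0)$.

\begin{Def}
The \textit{mutation} $\mu_k$ adds an arrow $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels $2$-cycles.
A mutation sequence $\bw$ is \textit{in $A$} if all of its entries belong to $A$.
\end{Def}

Mutations in $A$ commute with restriction to any set containing $A$.
They preserve the connectedness of $Q|_A$ and the set of outside vertices adjacent to $A$, and they change no arrow at an outside vertex that is not adjacent to $A$.

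\begin{Def}
The \textit{framed quiver} $\widehat Q$ is obtained by attaching a frozen vertex $i'$ and an arrow $i\to i'$ to each $i\in Q_0$.
After a mutation sequence in $Q_0$, the \textit{$c$-vector} of $i$ is $c_i=(q_{ik'})_{k\in Q_0}$.
The vertex $i$ is \textit{green} if $c_i\ge0$ and \textit{red} if $c_i\le 0$.
A \textit{green (red) sequence} is a mutation sequence in which each vertex is green (red) at the moment it is mutated.
\end{Def}

By the sign-coherence theorem \cite{DWZ}, every vertex has exactly one of the two colors.
If $\varepsilon$ is the sign of $c_k$, then $\mu_k$ acts by
\begin{equation} \label{eq-c}
c_k\mapsto -c_k, \qquad c_i\mapsto c_i+[\varepsilon q_{ik}]_+\,c_k \quad (i\ne k).
\end{equation}
Hence the $c$-vectors are always linearly independent, and a green mutation at $k$ leaves every other green vertex green.
We will also use the following.

\begin{Prop}[{\cite[Proposition 2.10]{BDP}}] \label{prop-bdp}
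If every mutable vertex of $\mu_\bw(\widehat Q)$ is green, then there is an isomorphism $\mu_\bw(\widehat Q)\cong\widehat Q$ fixing the frozen vertices.
\end{Prop}

One frozen vertex is enough to keep track of colors.
The next lemma is a form of the uniform sign-coherence of Cao and Li \cite{CaoLi}.

\begin{Lem} \label{lem-restart}
Let $P$ be a quiver with a vertex $\infty$, and let $A$ be a set of vertices $k$ with $x_k\coloneqq q_{k\infty}>0$.
Let $\bw$ be a sequence in $A$, and let $c_i=(c_{ik})_{k\in A}$ be the $c$-vectors of $\mu_\bw(\widehat{P|_A})$.
Then $q_{i\infty}=\sum_k c_{ik}x_k$ in $\mu_\bw(P)$ for all $i\in A$.
\end{Lem}

\begin{proof}
Induct on the length of $\bw$.
The formula shows that $q_{i\infty}$ has the sign of $c_i$, so the next mutation transforms the numbers $q_{i\infty}$ by the same linear rule \eqref{eq-c} as the vectors $c_i$.
\end{proof}

\begin{Def}
Let $Q^+$ be obtained from $Q$ by adding a vertex $\infty$ and one arrow $i\to\infty$ for each $i\in Q_0$.
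A \textit{state} of $Q$ is a quiver obtained from $Q^+$ by mutations in $Q_0$.
In a state we write $x_i=q_{i\infty}$.
\end{Def}

By Lemma \ref{lem-restart}, green vertices have $x_i>0$ and red vertices have $x_i<0$.
The lemma also shows that if all of $A$ is green in a state $P$, then under mutations in $A$ the colors of $A$ evolve exactly as in the framed quiver of $P|_A$.
We will often find green sequences by running red sequences backwards.
The relabelling in the next lemma is an instance of Nakanishi's extension theorem for periods \cite{Nakanishi}.

\begin{Lem} \label{lem-return}
Let all of $A$ be green in a state $P$, and let $P'$ be obtained from $P$ by mutations in $A$.
Suppose that no infinite red sequence in $A$ starts at $P'$.
Then some green sequence in $A$ takes $P$ to $P'$, up to a permutation of the labels in $A$.
\end{Lem}

\begin{proof}
Mutate $P'$ at red vertices of $A$ until none is left, and write the result as $P''=\mu_\bw(P)$ with $\bw$ in $A$.
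The reversed sequence is a green sequence from $P''$ to $P'$.
It therefore suffices to show that $P''$ and $P$ differ by a permutation of $A$.

Frame the whole of $P$, including $\infty$, and apply $\bw$.
For $j\notin A$, the frozen vertex $j'$ is not adjacent to $A$, so the arrow $j\to j'$ survives and $j$ is green.
The vertices of $A$ are green by Lemma \ref{lem-restart}.
Proposition \ref{prop-bdp} now gives an isomorphism $P''\cong P$, and the arrows $j\to j'$ force it to fix each $j\notin A$.
\end{proof}

\subsection{Mutation-finite Quivers}

\begin{Def}
A quiver is \textit{wild} if some quiver in its mutation class has three or more arrows between two vertices, and \textit{tame} otherwise.
It is \textit{affine} if it is mutation-equivalent to an acyclic orientation of an extended Dynkin diagram $\widetilde A_n$, $\widetilde D_n$, or $\widetilde E_n$.
This includes the \textit{double arrow} $a\dbl b$.
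\end{Def}

We use the words tame and wild only in this combinatorial sense.
Affine quivers are tame, and so are full subquivers of tame quivers.
A connected quiver on at least three vertices is tame exactly when it is mutation-finite \cite{DO}.
By \cite{FZ}, a connected quiver is mutation-equivalent to a Dynkin quiver exactly when no quiver in its mutation class has a multiple arrow.
In particular, every affine quiver can be mutated to one with a double arrow.

Fomin, Shapiro, and Thurston \cite{FoShTh} introduced the following \textit{blocks}, whose vertices are either \textit{outlets} $o,o',o''$ or \textit{dead ends} $d,d'$:
\begin{itemize}
\item[I.] an arrow $o\to o'$;
\item[II.] a triangle $o\to o'\to o''\to o$;
\item[III.] $d\leftarrow o\to d'$, or $d\to o\leftarrow d'$;
\item[IV.] an arrow $o\to o'$ together with paths $o'\to d\to o$ and $o'\to d'\to o$;
\item[V.] a certain quiver with one outlet and four dead ends, in which every vertex has an incoming arrow.
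\end{itemize}
A quiver is \textit{block-decomposable} if it is obtained from a disjoint union of blocks by identifying disjoint pairs of outlets from different blocks and then cancelling $2$-cycles.

\begin{Thm}[\cite{FeShTu}] \label{thm-fst}
A connected quiver on at least two vertices is tame if and only if it is block-decomposable, or mutation-equivalent to $X_6$ or $X_7$, or mutation-equivalent to one of $E_n$, $\widetilde E_n$, $E_n^{(1,1)}$ with $n\in\{6,7,8\}$.
\end{Thm}

We say that the quivers in the last nine classes have \textit{type $E$}.
To describe the exceptional quivers, call $a\dbl b\to u\to a$ a \textit{wing} at $u$.
The quiver $X_7$ consists of three wings at a common vertex $u$, and $X_6$ consists of two wings and one leaf at $u$.
Their classes contain two and five quivers up to isomorphism, which are listed in \cite{DO}.
The only one of these seven with a source is $X_6$ with its leaf pointing towards $u$, and the source is that leaf.
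The quiver $E_n^{(1,1)}$ is obtained from the tree $\widetilde E_n$ by making its trivalent vertex $b$ a source and adding a vertex $a$, with $a\dbl b$ and with an arrow to $a$ from each of the three neighbors of $b$.
The orientation of the remaining edges does not affect the mutation class.

We need two more known results.
The first follows from Seven's classification of the minimal quivers of infinite cluster type.

\begin{Thm}[\cite{Seven}; see also \cite{BRS}] \label{thm-seven}
A connected quiver without multiple arrows that is not mutation-equivalent to a Dynkin quiver has an affine full subquiver.
\end{Thm}

\begin{Thm}[\cite{Muller, Mills, BM}] \label{thm-tame-mgs}
Every proper full subquiver of a connected tame quiver has a maximal green sequence.
\end{Thm}

Indeed, maximal green sequences pass to full subquivers by Muller \cite{Muller}.
By Mills \cite{Mills}, the connected mutation-finite quivers without one come from $X_7$ or from once-punctured closed surfaces.
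Bucher and Machacek treat these in \cite[Theorem 4.2 and Remark 4.3]{BM}.

\subsection{Cluster Categories}

Cluster categories enter only in Lemmata \ref{lem-three-parts} and \ref{lem-three-neighbors} and in Proposition \ref{prop-finite}.
Let $\cD$ be the bounded derived category either of modules over a path algebra $H$ of Dynkin or extended Dynkin type, or of coherent sheaves on a domestic or tubular weighted projective line.
We work over $\mathbb C$.
The cluster category is $\cC=\cD/\tau^{-1}[1]$, and in it $X[1]\cong\tau X$.
We use the following standard facts.

\smallskip
\noindent\textbf{(C1)} \cite{BMRRT, BMR, CK, BKL, BG}
Basic cluster-tilting objects $T=\bigoplus T_i$ correspond to the seeds of a cluster algebra, their summands to cluster variables, and their mutation to quiver mutation.
Each summand $T_k$ has exactly one replacement $T_k^*$, and $\dim\Ext^1_\cC(T_k,T_k^*)=1$.
There are non-split triangles
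\[T_k^*\to B\to T_k\to T_k^*[1] \quad\text{and}\quad T_k\to B'\to T_k^*\to T_k[1].\]
One middle term is the sum of the $T_i$ over the arrows $i\to k$, and the other is the sum over the arrows $k\to i$.
The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph \cite{CaoLi2}.

\smallskip
\noindent\textbf{(C2)} \cite{GL, BKL, BG}
The classes $\widetilde D_n$ and $\widetilde E_n$ arise from the domestic weight types $(2,2,n-2)$ and $(2,3,n-3)$, which give the same categories $\cC$ as the corresponding path algebras.
The classes $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ arise from the tubular types $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, for which all Auslander--Reiten components are tubes.
For weight type $(p_1,p_2,p_3)$, the cluster-tilting objects are the tilting sheaves, they have $2+\sum(p_i-1)$ summands, and $\Hom_\cC(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\tau^{-1}Y)$.

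\smallskip
\noindent\textbf{(C3)} \cite{GL, LM, Meltzer}
For these weight types, the quadratic form of the Euler form $\langle-,-\rangle$ is positive semidefinite.
An exceptional sheaf $X$ has $\langle X,X\rangle=1$ and is determined by its class.
If $\rho\neq0$ is a radical vector, then the indecomposable sheaves with $\langle X,\rho\rangle=0$ are those of a single slope, which is infinite in the domestic case.
They form a family of pairwise orthogonal tubes, three of ranks $p_1,p_2,p_3$ and the rest of rank one.
A basic rigid object in a tube of rank $p$ has at most $p-1$ summands.

\smallskip
\noindent\textbf{(C4)} \cite{AIR, BY}
For an affine quiver $R$, there are a path algebra $H$ of extended Dynkin type and a cluster-tilting object $T\in\cC$, with summands indexed by $R_0$, for which the following holds.
Write $Y\le X$ if every morphism $Y\to X[1]$ factors through $\add T$.
This is a partial order on cluster-tilting objects.
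If $X=\mu_\bw(T)$, then $\mu_k(X)>X$ when $k$ is green in $\mu_\bw(\widehat R)$, and $\mu_k(X)<X$ when $k$ is red.

\smallskip
The order in (C4) is that of the support $\tau$-tilting modules over $\End(T[-1])$.
In \cite{BY} the initial object is the largest element; passing to the opposite category gives the convention above.

\section{Multiple Arrows} \label{sec-multiple}

Our basic move is to mutate back and forth along a multiple arrow.

\begin{Def} \label{def-step}
Suppose that there are $m\ge2$ arrows from $a$ to $b$.
We call $a$ the \textit{tail} and $b$ the \textit{head}.
A \textit{step} is the mutation at the head, after which the two vertices exchange roles.
The \textit{coordinates} of any other vertex $j$ are $(s,t)=(q_{\mathrm{tail},j},\,q_{\mathrm{head},j})$.
We call $j$ \textit{balanced} if $s=t=0$, or if $m=2$ and $-s=t>0$.
\end{Def}

For $m=2$, this is the annulus property of Felikson and Tumarkin \cite{FT}.
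A step changes the coordinates by the bijection
\begin{equation} \label{eq-step}
(s,t)\mapsto(-t,\ s+m[t]_+)
\end{equation}
of $\mathbb Z^2$, which fixes the coordinates of balanced vertices.

\begin{Lem} \label{lem-step}
Steps preserve each of the regions $\{t\ge0,\ s+t\ge0\}$ and $\Omega=\{t>0,\ s+t>0\}$.
If $j$ is not balanced, then under repeated steps its coordinates eventually satisfy $0<-s<t$, and $-s$ tends to infinity.
In particular, in a tame quiver every vertex is balanced for every double arrow.
\end{Lem}

\begin{proof}
If $t\ge0$, the new coordinates satisfy $s'+t'=s+(m-1)t\ge s+t$ and $t'=t+(s'+t')$.
So both regions are preserved, and in $\Omega$ we have $0<-s'=t<t'$.
It remains to show that an unbalanced vertex, which stays unbalanced, enters $\Omega$.

If $t\le0<s$, the next coordinates $(-t,s)$ lie in $\Omega$.
If $s,t\le0$, two steps give $(-s,-t)$, which lies in $\Omega$ or falls under the previous case.
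If $t>0$ and $s+t=0$, then $m\ge3$ and one step reaches $\Omega$.
Finally, if $t>0$ and $s+t<0$, a step strictly decreases $|s|$, so this case cannot persist.
\end{proof}

A quiver with a double arrow for which all vertices are balanced is determined by the quiver obtained by deleting the tail.

\begin{Def}
Let $b$ be a source of a quiver $L$.
The \textit{double} $\Dbl(L,b)$ is obtained by adding a vertex $a$, two arrows $a\dbl b$, and an arrow $u\to a$ for each arrow $b\to u$.
\end{Def}

\begin{Rmk} \label{rmk-double}
All vertices of $K$ are balanced for $a\dbl b$ exactly when $K=\Dbl(K\setminus\{a\},b)$.
In this case $\mu_b$ merely exchanges the labels $a$ and $b$, so that $K\setminus\{b\}\cong\mu_b(K\setminus\{a\})$.
If $K$ is connected, so is $K\setminus\{a\}$.
Doubling commutes with mutation at any vertex of $L$ other than $b$ and its neighbors.
\end{Rmk}

It is useful to see the balance condition before a double arrow has formed.

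\begin{Def}
A \textit{digon} is a full subquiver $C$ consisting of two directed paths from a source $a$ to a sink $b$ that share no other vertex.
To \textit{contract} $C$ is to mutate once at each of its vertices other than $a$ and $b$.
Each of these mutations shortens a path by one, so the result contains $a\dbl b$.
A \textit{flow} for a vertex $j\notin C$ assigns nonnegative integers to the arrows of $C$ so that, for each $v\in C$, the number $q_{vj}$ is the total entering $v$ minus the total leaving $v$.
\end{Def}

\begin{Lem} \label{lem-flow}
Let $C$ be a digon with source $a$ and sink $b$, and let $j\notin C$.
If $j$ is balanced after $C$ is contracted, then $j$ has a flow, and consequently
\begin{equation} \label{eq-flow}
q_{aj}\le0\le q_{bj} \qquad\text{and}\qquad \sum_{v\in C}q_{vj}=0.
\end{equation}
This applies to every digon and every outside vertex in a tame quiver.
\end{Lem}

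\begin{proof}
A balanced vertex has a flow on $a\dbl b$, so we undo the mutations one at a time.
Suppose that $\mu_v$ replaced $u\to v\to w$ with an arrow $u\to w$ carrying the value $e$, and let $y=q_{vj}$ before this mutation.
The mutation raised $q_{uj}$ by $[y]_+$ and lowered $q_{wj}$ by $[-y]_+$.
Thus we obtain a flow by putting $e+[y]_+$ on $u\to v$ and $e+[-y]_+$ on $v\to w$.
\end{proof}

The values of a flow along either path can be shifted cyclically.
We call this \textit{rotating} the path.

\begin{Lem} \label{lem-rotate}
Let $C$ be a digon with paths of lengths $p\ge2$ and $r\ge 1$.
There is a mutation sequence in $C$ after which $C$ is again such a digon, and which turns every flow with values $(f_1,\dots,f_p)$ and $(g_1,\dots,g_r)$ along the two paths into a flow with values $(f_2,\dots,f_p,f_1)$ and $(g_1,\dots,g_r)$.
\end{Lem}

\begin{proof}
The definition of a flow makes sense for any orientation of the cycle $C$.
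Suppose that $u\leftarrow w\to u'$ in $C$, with values $f$ and $g$ respectively.
Then $q_{wj}=-f-g$.
Mutation at $w$ reverses the two arrows, negates $q_{wj}$, and lowers both $q_{uj}$ and $q_{u'j}$ by $f+g$.
So we again have a flow if we put $g$ on $u\to w$ and $f$ on $u'\to w$.
In other words, the two arrows trade places on the cycle, each keeping its value and its direction around the cycle.
Now mutate at the source of the digon, and then at the interior vertices of the second path in order.
This moves the arrow carrying $f_1$ past the whole second path.
\end{proof}

We finish the section with two facts about quivers of type $E$.

\begin{Lem} \label{lem-three-parts}
Let $L$ be of type $E$ or mutation-equivalent to $\widetilde D_n$, and suppose that $L$ has a double arrow $a\dbl b$.
Then the other vertices can be partitioned into three nonempty parts with no arrows between different parts.
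In type $E$, at most one part is a single vertex.
In all cases, at least three vertices $u$ satisfy $b\to u\to a$.
\end{Lem}

\begin{proof}
Since $L$ has a double arrow, it is not of Dynkin type.
By (C2), it is the quiver of a tilting sheaf $T_a\oplus T_b\oplus T'$ for one of the listed weight types $(p_1,p_2,p_3)$.
Repeated steps produce infinitely many cluster variables, and hence infinitely many exceptional sheaves $Z$ such that $Z\oplus T'$ is rigid.
For each summand $T_i$ of $T'$, the numbers $\langle T_i,Z\rangle$ and $\langle Z,T_i\rangle$ are nonnegative, and their sum is at most $2$ by semidefiniteness.
Moreover, the classes of the $Z$ take finitely many values modulo the radical, since the induced form on the quotient is positive definite.
So two of them differ by a radical vector $\rho\ne0$ with $\langle T_i,\rho\rangle=0$ for all $i$.

By (C3), the $\sum(p_i-1)$ summands of $T'$ lie in one family of tubes, and the three exceptional tubes must contain exactly $p_1-1$, $p_2-1$, and $p_3-1$ of them.
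There are no morphisms in $\cC$ between different tubes of the family, which gives the partition.
In type $E$, at most one weight equals $2$.
Finally, $L$ is connected and tame, so each part contains a vertex that is adjacent to $\{a,b\}$ and balanced.
\end{proof}

\begin{Lem} \label{lem-three-neighbors}
Let $L$ be of type $E$, and let $b$ be a source of $L$ with at least three neighbors.
Then $\Dbl(L,b)$ is tame.
\end{Lem}

\begin{proof}
Realize $L$ as the quiver of a cluster-tilting object $T$.
One of the two triangles of (C1) at $b$ has zero middle term, so $T_b^*\cong\tau^{\pm1}T_b$.
The other is non-split and its extension space is one-dimensional, so it is an Auslander--Reiten triangle.
Its middle term has at least three summands, namely the $T_u$ with $u$ adjacent to $b$.
This cannot happen in a tube.
Hence $L$ is mutation-equivalent to a tree $\Delta\in\{E_n,\widetilde E_n\}$, the object $T_b$ lies in the $\tau$-orbit of the trivalent vertex in $\mathbb Z\Delta$, and $b$ has exactly three neighbors.

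The objects $T_b$ and $T_u$ extend to a section of $\mathbb Z\Delta$, which is a cluster-tilting object whose quiver is an orientation of $\Delta$.
By (C1), we can reach it from $T$ without mutating at $b$ or its neighbors.
By Remark \ref{rmk-double}, the quiver $\Dbl(L,b)$ is then mutation-equivalent to the double of $\Delta$ at its trivalent vertex.
This is $E_n^{(1,1)}$ or a full subquiver of it.
\end{proof}

\section{Affine Subquivers} \label{sec-affine}

We first show that mutations in a maximal affine subquiver can detect whether the whole quiver is wild.
The following definition describes the case where they detect nothing.

\begin{Def} \label{def-inert}
Let $K$ be a connected quiver, and let $A\subseteq K_0$ be maximal under inclusion among the sets for which $K|_A$ is affine.
The pair $(K,A)$ is \textit{inert} if the following holds for every $K'$ obtained from $K$ by mutations in $A$ and every double arrow $a\dbl b$ of $K'|_A$: all vertices of $K'$ are balanced, and $K'\setminus\{a\}$ is tame.
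\end{Def}

Inertness is preserved by mutations in $A$.
By Remark \ref{rmk-double}, it is also preserved by reversing all arrows.

\begin{Rmk} \label{rmk-inert-digon}
Let $(K,A)$ be inert, and let $C\subseteq A$ be a digon with source $a$.
Contracting $C$ does not involve mutation at $a$.
Therefore $K\setminus\{a\}$ is tame, and by Lemma \ref{lem-flow} every vertex outside $C$ has a flow.
\end{Rmk}

We will prove that inert pairs are tame by applying Theorem \ref{thm-fst} to $K\setminus\{a\}$.
One configuration has to be treated by hand.

\begin{Lem} \label{lem-leaf}
Let $(K,A)$ be inert with $a\dbl b$ in $A$, and let $L=K\setminus\{a\}$.
Suppose that the only arrow of $L$ at $b$ is $b\to u$, and that some vertex $k\ne b$ is joined to $u$ by one arrow and has no other neighbor.
Then $K$ is tame.
\end{Lem}

\begin{proof}
Mutation at $u$ makes $\{a,b,u\}$ a digon, and a further mutation at $k$ makes $\{a,b,u,k\}$ a digon.
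So both sets are affine.
Since $A$ is connected and maximal, it contains $u$ and some neighbor of $u$ other than $a$ and $b$.

If the only neighbors of $u$ are $a$, $b$, and $k$, then $K$ is affine.
Otherwise, choose a further neighbor $l$ of $u$ so that $k$ or $l$ lies in $A$.
Mutating at that vertex if necessary, which preserves our hypotheses, we may assume that $k,u,l$ form a directed path.
After reversing all arrows and exchanging the names $a$ and $b$ if necessary, we have $k\to u\to l$.

In $\mu_a\mu_u(K)$, the set $\{a,b,u\}$ is a digon with source $u$.
By Remark \ref{rmk-inert-digon}, the quiver $M=\mu_u(K)\setminus\{u\}$ is tame.
On $\{k,a,b,l\}$ it consists of single arrows $k\to a\to b$, together with $q_{ul}$ arrows $b\to l$ and as many arrows $k\to l$.
If $q_{ul}\ge2$, then $a$ is unbalanced for the multiple arrow from $b$ to $l$, which is impossible.
So these four vertices form a digon of $M$ with source $k$.

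Let $i\notin\{a,b,u,k,l\}$.
In terms of the numbers $q$ of $K$, the signed numbers of arrows in $M$ from $k$, $a$, $b$, $l$ to $i$ are
\[[q_{ui}]_+,\qquad -[q_{iu}]_+,\qquad [q_{ui}]_+,\qquad q_{li}-[q_{iu}]_+.\]
By \eqref{eq-flow}, we get $q_{iu}\ge0$ and $q_{li}=2q_{iu}$.
If $q_{iu}=0$ for all such $i$, then by connectedness $K$ has only five vertices and is a full subquiver of $X_6$.

Otherwise, fix $i$ with $q_{iu}>0$.
As $L$ is tame, we have $q_{iu}=1$, so $l\dbl i\to u\to l$ is a second wing at $u$.
Any further vertex $h$ is balanced for $l\dbl i$, so $-q_{ih}=q_{lh}\le0$.
But $q_{lh}=2q_{hu}\ge0$, so $h$ is adjacent to none of our six vertices.
By connectedness, $K=X_6$.
\end{proof}

\begin{Lem} \label{lem-not-E}
Let $(K,A)$ be inert with $a\dbl b$ in $A$.
If $L=K\setminus\{a\}$ is not of type $E$, then $K$ is tame.
\end{Lem}

\begin{proof}
We have $K=\Dbl(L,b)$ with $L$ connected and tame, and we may assume that $L$ has at least two vertices.
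If $L$ is in the class of $X_6$ or $X_7$, then $L=X_6$ with leaf $b$, because $b$ is a source.
In this case $K=X_7$.
By Theorem \ref{thm-fst}, we may now fix a block decomposition of $L$.

Suppose first that no block contains an arrow into $b$.
If $b$ is a dead end, then its block is $b\to u\leftarrow k$, and Lemma \ref{lem-leaf} applies.
Otherwise $b$ lies in one or two blocks, each of the form $b\to u$ or $d\leftarrow b\to d'$.
Enlarge each of them by adding $a$, one arrow $a\to b$, and an arrow to $a$ from each of its other vertices.
This gives blocks of types II and IV, respectively.
If $b$ lay in only one block, add a block $a\to b$ of type I.
We obtain a block decomposition of $K$, so $K$ is tame.

Suppose next that a block $B_1$ contains an arrow $k\to b$.
It must cancel against an arrow $b\to k$ of a block $B_2$.
Both blocks have $b$ and $k$ as outlets, so they have type I, II, or IV.
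If $B_2$ had type IV, its arrows from dead ends into $b$ could not cancel.
If $B_2$ had type II, its arrow into $b$ would also cancel against $B_1$.
The two blocks would then be opposite triangles, and $b$ would be isolated.
So $B_2$ has type I, and $B_1$ does not, again because $b$ is not isolated.

If $B_1$ has type II, the two blocks together give $b\to u\to k$, and $b$ and $k$ lie in no other block.
Then Lemma \ref{lem-leaf} applies.
If $B_1$ has type IV, then $L$ consists of two paths of length two from $b$ to $k$.
This quiver is also glued from four blocks of type I, which returns us to the first case.
\end{proof}

It remains to deal with type $E$.
Here we use flows.

\begin{Prop} \label{prop-inert}
If $(K,A)$ is inert, then $K$ is tame.
\end{Prop}

\begin{proof}
Suppose that $K$ is wild.
By Lemmata \ref{lem-not-E} and \ref{lem-three-neighbors}, whenever mutations in $A$ produce a double arrow $a\dbl b$ in $A$, deleting $a$ leaves a quiver of type $E$ in which $b$ has at most two neighbors.
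Lemma \ref{lem-three-parts} then shows that $K|_A$ is not of type $\widetilde D_n$ or $\widetilde E_n$.
So it has type $\widetilde A_n$, and after mutating in $A$ we may assume that $A$ is a digon.

By Remark \ref{rmk-inert-digon}, we can fix a flow for each vertex outside $A$.
We will rotate the two paths freely, carrying these flows along as in Lemma \ref{lem-rotate}.
After any rotation, $a$ and $b$ denote the current source and sink of $A$, and $L=K\setminus\{a\}$.
Contracting $A$ shows that $L$ always has type $E$.
A vertex has zero flow exactly when it is not adjacent to $A$, and rotation does not change the arrows at such a vertex.

\smallskip
\noindent\textit{Claim 1. A nonzero flow vanishes on one path. On the other, its values form a word in $0$ and $1$ with at least one $0$ and at least two $1$'s.}

Let $j$ have nonzero flow, and rotate so that its largest value on each path is on the last arrow.
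Then $q_{bj}$ is the sum of these two maxima.
If $q_{bj}\ge2$, then $b\dbl j$ is a double arrow of $L$, and by Lemma \ref{lem-three-parts} at least three vertices have arrows into $b$.
By \eqref{eq-flow}, however, only the predecessors of $b$ on the two paths do.
So the flow vanishes on one path and has values $0$ and $1$ on the other.

If $j$ had a flow with value $1$ on a single arrow $u\to w$ and $0$ elsewhere, then $\mu_j$ would replace that arrow with $u\to j\to w$.
The set $A\cup\{j\}$ would be affine, contrary to maximality.
So there are at least two $1$'s.
Suppose that the word has no $0$.
Then $b\to j\to a$ are the only arrows between $j$ and $A$.
The other path has length at least two, since otherwise $j$ would also have a flow on a single arrow.
After contracting $A$, the vertex $b$ is then adjacent to $j$ and to the last vertex mutated on each path.
These are three neighbors besides $a$, a contradiction.

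\smallskip
Since $K$ is connected and $K_0\ne A$, some flow is nonzero.
Write the path that supports it as $a=v_0\to v_1\to\dots\to v_p=b$.
From now on, a \textit{word} is the sequence $f_1\cdots f_p$ of values of a nonzero flow on this path, so that $q_{v_sj}=f_s-f_{s+1}$ for $0<s<p$.
Suppose that the word of $j$ has $f_s=f_{s+k+1}=1$, with $k\ge1$ zeros in between.
Then $v_s\to j\to v_{s+k}$, and
\[C_j=\{v_s,\dots,v_{s+k},j\}\]
is a digon of the tame quiver $L$, with source $v_s$.

\smallskip
\noindent\textit{Claim 2. For each maximal cyclic run of zeros in a word, there is a word whose $1$'s are exactly in the positions of that run.}

Let the run have length $k$ and belong to the word of $j$.
By Claim 1, we can rotate so that it occupies positions $2,\dots,k+1$, with $f_1=f_{k+2}=1$.
Contract $C_j$ in $L$ and apply Lemma \ref{lem-three-parts} to $v_1\dbl v_{k+1}$.
Mutation at a vertex of one part creates no arrows between different parts.
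So, undoing the contraction, the vertices of $L\setminus\{v_1,v_{k+1}\}$ fall into three nonempty parts with no arrows between them, and at most one part is a single vertex.

The set $W=A\setminus\{v_0,\dots,v_{k+1}\}$ is connected and contains $b$.
It is adjacent to $j$, because $\sum_{s\ge k+2}q_{v_sj}=f_{k+2}=1$.
Thus $W\cup\{j\}$ lies in one part.
Let $X$ be the union of the other two parts, and let $i\in X\setminus A$.
As $i$ is not adjacent to $W$, its flow vanishes on the second path and in positions $k+2,\dots,p$.
As $i$ is not adjacent to $j$, the sum $\sum_{v\in C_j}q_{vi}$ equals its value in position $1$, which is therefore zero by \eqref{eq-flow}.
We record this:
\begin{equation} \label{eq-support}
\text{the flow of any $i\in X\setminus A$ is supported in positions } 2,\dots,k+1.
\end{equation}

The vertices $v_2,\dots,v_k$, if there are any, lie in a single part.
So one of the two parts in $X$ is disjoint from $A$.
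Since $L$ is connected, this part contains a vertex $j^*$ adjacent to $\{v_1,v_{k+1}\}$.
Its flow is nonzero, and it is constant in positions $2,\dots,k+1$ because $j^*$ is not adjacent to $v_2,\dots,v_k$.
By \eqref{eq-support} and Claim 1, it is the required word.

\smallskip
No word consists of one cyclic run of at least three $1$'s and one run of zeros.
Indeed, if $i$ had such a word, we could rotate it to begin with $110$ and end with $1$.
The vertex $v_1$ would then be adjacent to the digon $C_i$ at $v_2$ only, contradicting \eqref{eq-flow}.

Now keep $j$, $k$, $X$, and $j^*$ as in the proof of Claim 2.
The word of $j^*$ has a single run of $1$'s, of length $k$.
Applying Claim 2 to it gives a word with a single run of $1$'s, of length $p-k$.
By Claim 1 and the previous paragraph, $k=p-k=2$.
Thus $j$ has word $1001$ and $j^*$ has word $0110$.
By \eqref{eq-support} and Claim 1, every vertex of $X\setminus A$ has word $0110$ or zero flow.

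Two rotations change $0110$ into $1001$ and make $\{v_1,v_2,v_3,j^*\}$ a digon of $L$ with source $v_1$.
A second vertex $i$ with the same word as $j^*$ would have $q_{v_1i}=1$.
A neighbor of $j^*$ with zero flow would be adjacent to this digon at $j^*$ only.
Both contradict \eqref{eq-flow}, so neither exists.

Return to the position before these two rotations.
Every vertex of $X\setminus\{v_2,j^*\}$ has zero flow, so it is adjacent neither to $A$ nor to $j^*$.
It is not adjacent to the part containing $j$ either.
Since $L$ is connected, $X\subseteq\{v_2,j^*\}$.
Hence two of the three parts are single vertices, a contradiction.
\end{proof}

The mutations in Definition \ref{def-inert} need not be green.
Our second result on affine quivers will let us correct this with Lemma \ref{lem-return}, after taking many steps along the double arrow.

\begin{Prop} \label{prop-finite}
Let $R$ be affine, and let $F_0$ be obtained from $\widehat R$ by mutations.
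Fix a double arrow between mutable vertices of $F_0$, and let $F_N$ be the result of $N$ steps.
Then the sum of the entries of the $c$-vector tends to $+\infty$ for the head and to $-\infty$ for the tail.
For all large $N$, no infinite red sequence starts at $F_N$.
\end{Prop}

\begin{proof}
The $c$-vectors of the head and tail are linearly independent, so some frozen vertex is unbalanced.
The first statement therefore follows from Lemma \ref{lem-step}.
In particular, the steps are eventually green.

Take $H$, $T$, and $\le$ as in (C4).
Let $\cP$ be the Auslander--Reiten component of $\cD$ containing the projective modules, and let $\cR$ consist of the indecomposable regular modules.
Each indecomposable of $\cC$ has a unique representative in $\cP\cup\cR$.
For such representatives,
\[\Hom_\cC(Y,Z)=\Hom_\cD(Y,Z)\oplus\Hom_\cD(Y,\tau^{-1}Z[1]).\]
The two summands have degrees $0$ and $1$, and a composite of two maps of degree $1$ is zero.
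Define $\pi\colon\cP\to\mathbb Z$ by $\pi(\tau^{-h}P)=h$ for $P$ indecomposable projective.

We recall some standard properties of extended Dynkin type.
For $Y,Z\in\cP$, the space $\Hom_\cD(Y,Z)$ is zero if $\pi(Y)>\pi(Z)$, and its dimension tends to infinity with $\pi(Z)-\pi(Y)$.
We have $\Hom_\cD(\cR,\cP)=0$.
The objects of $\cR$ are $\tau$-periodic, and finitely many of them are rigid.

Choose $c$ with $|\pi(T_i)|\le c$ for all summands $T_i\in\cP$ of $T$.
For $Y,Z\in\cP$, nonzero maps $Y\to T_i\to\tau Z$ of degree $0$ require $T_i\in\cP$ and $\pi(Y)\le\pi(T_i)<\pi(Z)$.
Hence:
\begin{itemize}
\item[($*$)] If $\pi(Y)>c$ or $\pi(Z)<-c$, and $\pi(Z)-\pi(Y)$ is large enough, then some map $Y\to\tau Z$ does not factor through $\add T$.
\end{itemize}

The cluster-tilting object of $F_N$ has the form $X_N=Z_{N-1}\oplus Z_N\oplus T'$, with $T'$ fixed.
The sequence $X_N$ is eventually strictly increasing.
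Since $Z_N\oplus T'$ has only two completions, no object occurs infinitely often among the $Z_N$.
So $Z_N\in\cP$ for large $N$, and $|\pi(Z_N)|\to\infty$.
If $\pi(Z_N)>c$ infinitely often, then ($*$) would contradict $X_N\le X_M$ for suitable large $N<M$.
Therefore $\pi(Z_N)<-c$ for all large $N$.

Fix such an $N$, and put $Z=Z_N$.
Let $Y\in\cP$ be a summand of a cluster-tilting object below $X_N$, so that every map $Y\to\tau Z$ factors through $\add T$.
By ($*$), the value $\pi(Y)$ is bounded below.
Suppose that $\pi(Y)>c$.
Then any composite $Y\to T_i\to\tau Z$ with $T_i\in\cP$ is zero, because both factors have degree $1$.
The maps factoring through the regular summands of $T$ span a space whose dimension is bounded independently of $Y$, by periodicity.
On the other hand, $\Hom_\cC(Y,\tau Z)$ contains $\Hom_\cD(Y,Z[1])$.
This space is dual to $\Hom_\cD(Z,\tau Y)$, so its dimension tends to infinity with $\pi(Y)$.
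Thus $\pi(Y)$ is bounded above as well.

It follows that only finitely many cluster-tilting objects lie below $X_N$.
Red mutations strictly decrease the order, so every red sequence from $F_N$ is finite.
\end{proof}

\section{Green Sequences} \label{sec-green}

Until Theorem \ref{thm-main}, we fix a quiver $Q$, a set $V\subseteq Q_0$, and a vertex $v\in V$.
We will mutate only in $V$, with the aim of leaving $v$ as its only green vertex.

\begin{Def}
A set $K\subseteq V$ is a \textit{core} of a state $P$ if
\begin{itemize}
\item $v\in K$ and every vertex of $K$ is green;
\item $P|_K$ is connected and wild;
\item every green vertex of $V\setminus K$ is adjacent to $K$.
\end{itemize}
\end{Def}

The two propositions of Section \ref{sec-affine} combine to show that a core can be made smaller.

\begin{Lem} \label{lem-shrink}
Let $K$ be a core of $P$ with at least three vertices.
Then there are a vertex $w\in K\setminus\{v\}$ and a green sequence in $K$ after which $K\setminus\{w\}$ is a core.
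\end{Lem}

\begin{proof}
We first choose a set $A\subseteq K$, a state $P_0$ obtained from $P$ by mutations in $A$, and a multiple arrow of $P_0|_A$.
\begin{enumerate}
\item[(i)] If two vertices of $K$ are joined by at least three arrows, let $A$ be this pair and let $P_0=P$.
Some vertex of $K$ is adjacent to the pair, and so is unbalanced.
\item[(ii)] Otherwise, $P|_K$ has an affine full subquiver, either because it has a double arrow or by Theorem \ref{thm-seven}.
Let $A$ be a maximal one.
By Proposition \ref{prop-inert}, mutations in $A$ lead to a state $P_0$ with a double arrow in $A$ such that either some vertex of $K$ is unbalanced, or deleting the tail from $P_0|_K$ leaves a wild quiver.
\end{enumerate}
Let $P_N$ be the result of $N$ steps from $P_0$, and let $Y$ be the set of vertices of $V\setminus K$ adjacent to $K$.
For a state $P'$ obtained from $P$ by mutations in $A$, call $w\in A$ \textit{removable} if $P'|_{K\setminus\{w\}}$ is connected and wild and every vertex of $Y\cup\{w\}$ is adjacent to $K\setminus\{w\}$.
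This property is unaffected by mutations in $A\setminus\{w\}$.

We claim that the tail is removable in $P_N$ for all large $N$.
By Lemma \ref{lem-step}, every neighbor of the tail other than the head is eventually also a neighbor of the head.
This gives the connectedness and adjacency conditions.
If some vertex of $K$ is unbalanced, it is eventually joined to the head by at least three arrows.
If not, we are in case (ii), and by Remark \ref{rmk-double} each step only exchanges the labels of the head and tail in $P_N|_K$.
Either way, deleting the tail leaves a wild quiver.

The vertices of $V\setminus(K\cup Y)$ are red and are unaffected by mutations in $K$.
It therefore suffices to reach, by a green sequence in $A$, a state with a removable vertex $w\ne v$ such that all of $A\setminus\{w\}$ is green.
The vertices of $K\setminus A$ stay green automatically.

In case (i), the coordinates of $\infty$ lie in $\Omega$, so every step is green and leaves a green head.
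The labels of the head and tail alternate, and we stop at a large $N$ for which the tail is not $v$.

In case (ii), let $A'$ be the set of vertices of $A$ other than the head and tail.
They are balanced, since affine quivers are tame.
By Proposition \ref{prop-finite} and Lemma \ref{lem-restart}, we have $x_{\mathrm{head}}\to+\infty$ and $x_{\mathrm{tail}}\to-\infty$.
Hence for large $N$ the steps are green, and they change neither the values $x_u$ for $u\in A'$ nor the quiver on $A$, apart from exchanging head and tail.
Also, for large $N$, no infinite red sequence in $A$ starts at $P_N$.

We can thus choose one red sequence $\bw$ in $A'$ such that all of $A'$ is green in $P'_N=\mu_\bw(P_N)$ for every large $N$.
It changes $x_{\mathrm{head}}$ and $x_{\mathrm{tail}}$ by amounts that do not depend on $N$.
So for large $N$, the tail of $P_N$ is the only red vertex of $A$ in $P'_N$, and it is removable there.
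No infinite red sequence in $A$ starts at $P'_N$.
By Lemma \ref{lem-return}, a green sequence takes $P$ to $\sigma(P'_N)$ for some permutation $\sigma$ of $A$.

Let $a$ and $b$ be the tail and head of $P_N$.
If $\sigma(a)\ne v$, we are done, so suppose that $\sigma(a)=v$.
The state $P'_{N+1}$ is obtained from $P'_N$ by mutations in $A\setminus\{a\}$, and this set is green in $P'_N$.
By Lemma \ref{lem-return} again, a green sequence takes $P'_N$ to $\sigma'(P'_{N+1})$ for some permutation $\sigma'$ of $A\setminus\{a\}$.
Relabelling by $\sigma$ and concatenating, we reach $\sigma\sigma'(P'_{N+1})$ from $P$.
Its only red vertex in $A$ is $\sigma\sigma'(b)$, which is removable and differs from $\sigma(a)=v$.
\end{proof}

Vertices that have left the core may later turn green again.
Once the core has two vertices, we can make them red one at a time, in such a way that they stay red.
The mechanism is modelled on the way the point of return of a fork moves to the end of an acyclic ordering in \cite[Lemma 3.4]{Ervin}, although our quivers need not be forks.

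\begin{Lem} \label{lem-finish}
If a state has a core with two vertices, then some green sequence in $V$ leaves $v$ as the only green vertex of $V$.
\end{Lem}

\begin{proof}
Consider the following conditions on a state, two vertices $a,b\in V$, and a set $D\subseteq V\setminus\{a,b\}$.
\begin{enumerate}
\item There are $m\ge3$ arrows $a\to b$, and $v\in\{a,b\}$.
\item Every other vertex $i\in V\cup\{\infty\}$ has $q_{bi}\ge0$ and $q_{ai}+q_{bi}\ge0$.
\item Every green vertex of $V\setminus\{a,b\}$ is adjacent to $\{a,b\}$.
\item All of $D$ is red, and there is no arrow from $D$ to $V\setminus(D\cup\{a,b\})$.
\end{enumerate}
The two vertices of the core are green and are joined by at least three arrows.
By Lemma \ref{lem-step}, all steps along these arrows are green, and after enough of them (2) holds.
Vertices of $V$ that are not adjacent to the core stay red.
So we can reach (1)--(4) with $D=\emptyset$.

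Assume (1)--(4).
By (2), the head is green, and the tail is the only vertex of $V\cup\{\infty\}$ with arrows into it.
A step is therefore green, and it changes no arrow between the other vertices of $V\cup\{\infty\}$.
With Lemma \ref{lem-step}, this shows that steps preserve (1)--(4), with $a$ and $b$ exchanged.
If $V\setminus\{a,b\}$ has no green vertex, we take one or two steps so that $v$ is the head.
The tail is then red, and we are done.

Otherwise, let $j\in V\setminus\{a,b\}$ be green.
It is unbalanced by (1) and (3).
Take a positive number of steps so that the head $b$ is $v$ and the numbers $\alpha=q_{ja}$ and $\beta=q_{bj}$ satisfy $m\le\alpha<\beta$.
The tail $a$ is red, and by \eqref{eq-step} it has no arrow to $V\setminus\{b\}$.
Now mutate at $j$, and write $q'$ for the new numbers of arrows.
We claim that (1)--(4) hold with tail $j$, head $b$, and the set $D\cup\{a\}$.

There are $\beta\ge3$ arrows $j\to b$, which gives (1).
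For $i\notin\{j,b\}$ we have
\[q'_{ji}=-q_{ji},\qquad q'_{bi}=q_{bi}+\beta[q_{ji}]_+.\]
This gives (2) for $i\ne a$, since then $q_{bi}\ge0$.
For $i=a$, we have $q'_{ba}=\alpha\beta-m\ge\alpha=-q'_{ja}$.
A green vertex of $V\setminus\{j,b\}$ that is not adjacent to $j$ was unaffected by the mutation.
By (2) and (3) it was adjacent to $b$, and it still is, so (3) holds.
Finally, no vertex of $D\cup\{a\}$ had an arrow to $j$.
These vertices therefore stay red and gain no outgoing arrows except to $j$, which gives (4).

Each such round enlarges $D$, so the process ends.
\end{proof}

\begin{Cor} \label{cor-wild}
Suppose that the green vertices of $V$ in some state include $v$ and span a connected wild quiver.
Then some green sequence in $V$ leaves $v$ as the only green vertex of $V$.
\end{Cor}

\begin{proof}
These green vertices form a core.
Apply Lemma \ref{lem-shrink} until the core has two vertices, and then apply Lemma \ref{lem-finish}.
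\end{proof}

We now have everything needed for Theorem \ref{thm-intro}.

\begin{Thm} \label{thm-main}
Let $Q$ be a connected quiver and let $S\subseteq Q_0$ be nonempty.
Then $S$ is exactly the set of green vertices after some green sequence.
\end{Thm}

\begin{proof}
Call the connected components of $Q\setminus S$ \textit{pieces}.
Start at the state $Q^+$, with every piece declared \textit{untreated}.
We visit each vertex of $S$ once, in any order, and maintain the following:
\begin{itemize}
\item all of $S$ is green, and all vertices of treated pieces are red;
\item every vertex of an untreated piece has the same arrows as in $Q^+$.
\end{itemize}

When we visit $s$, let $K_s$ consist of $s$ and the untreated pieces adjacent to $s$ in $Q$.
All of $K_s$ is green, and it spans the connected quiver $Q|_{K_s}$.
If this quiver is tame, we do nothing.
If it is wild, let $V$ be the union of $K_s$ and the treated pieces.
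Apply Corollary \ref{cor-wild} with $v=s$, and declare the pieces in $K_s$ treated.
Afterwards $s$ is green and the rest of $V$ is red.
The other vertices of $S$ were not mutated, so they are still green.
A piece that is still untreated was not adjacent to $V$, so its arrows have not changed.
Both properties are thus maintained.

Let $U$ be a piece that is untreated after all the visits.
Since $Q$ is connected, $U$ is adjacent to some $s\in S$.
Then $U$ is a proper subset of $K_s$, and $Q|_{K_s}$ is tame.
By Theorem \ref{thm-tame-mgs}, the quiver $Q|_U$ has a maximal green sequence.
By Lemma \ref{lem-restart}, this is a green sequence for our state, and it turns all of $U$ red.
It keeps $S$ green and affects no other piece.
Doing this for each untreated piece completes the proof.
\end{proof}

Mutations in different connected components do not interact.
We therefore obtain the following, which contains Corollary \ref{cor-intro}.

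\begin{Cor} \label{cor-main}
Let $Q$ be any quiver on $n$ vertices.
A set $S\subseteq Q_0$ is the set of green vertices after some green sequence if and only if every connected component disjoint from $S$ has a maximal green sequence.
Hence $\rred(Q)=n-g$, where $g$ is the number of components with no maximal green sequence, and all four parts of Conjecture \ref{conj-bm} hold.
\end{Cor}

\begin{proof}
The condition on $S$ is necessary by definition and sufficient by Theorem \ref{thm-main}.
The smallest sets satisfying it have $g$ elements.
If $Q$ is connected and has no reddening sequence, then $n-1=\rred(Q)\le\ured(Q)<n$.
For any vertex $v$, the green sequence for $S=\{v\}$ is then both a general maximal green sequence and a general reddening sequence.
\end{proof}

\end{document}
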